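\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\title{Optimal approximation of chromatic number in proper minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In every proper minor-closed class, the chromatic number can be approximated within factor $2$.
Dvo\v{r}\'ak and Kawarabayashi proved that no factor below $4/3$ works for all classes.
We show that $2$ is optimal: for every large $c$, it is NP-hard to distinguish $\chi(G)\le c$ from
$\chi(G)\ge 2c$, even if $G$ is $K_{2c+O(1)}$-minor-free. We also color $K_k$-minor-free graphs with
$\chi(G)+(k+7)/2$ colors in polynomial time. Hence, unless $\text{P}=\text{NP}$, the best additive error is
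$k/2\pm O(1)$; the previous bounds were about $k/4$ and $k-2$. Finally, no factor below $2$ is
possible even for triangle-free graphs.
\end{abstract}

Approximate coloring is hard in general graphs; for instance, it is NP-hard to color a $c$-colorable graph with
$2c-1$ colors for every $c\ge 3$~\cite{bbko}. Excluding a minor makes the problem more tractable.
DeVos et al.~\cite{devos} showed that graphs from a proper minor-closed class split into two induced subgraphs of
bounded tree-width, and Demaine et al.~\cite{dhk} found such a partition in polynomial time. Coloring the two
parts optimally with disjoint palettes takes at most $2\chi(G)$ colors.
As for additive error, Kawarabayashi et al.~\cite{kdh} achieved $k-2$ for $K_k$-minor-free graphs.

The strongest lower bound known to us is due to Dvo\v{r}\'ak and Kawarabayashi~\cite{dk}. They proved that it is
NP-hard to distinguish $\chi(G)\le 3k$ from $\chi(G)\ge 4k$ in $K_{4k+1}$-minor-free graphs.
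Thus the best factor valid for all classes lies between $4/3$ and $2$, and the best additive error for
$K_k$-minor-free graphs lies between roughly $k/4$ and $k-2$. They asked whether the latter upper bound can be
improved. We close both gaps. Our main result is the following.

\begin{theorem}\label{thm-main}
There exists an integer $h$ with the following property. Let $c\ge 3$ be an integer and let $F$ be a graph of
minimum degree at least $2c+h$. If $c\ge h$, then it is NP-hard to distinguish $F$-minor-free graphs $G$ with
$\chi(G)\le c$ from those with $\chi(G)\ge 2c$. For every $c\ge 3$, the same holds with the last inequality
replaced by $\chi(G)\ge\max(5,2c-2)$.
\end{theorem}

So the algorithm of Demaine et al.\ cannot be improved even by one color. For excluded cliques, we obtain a
combined multiplicative and additive bound.

\begin{corollary}\label{cor-main}
There exists an integer $h'$ such that the following holds for all $k\ge h'$ and $1\le\beta\le 2$.
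Unless $\text{P}=\text{NP}$, no polynomial-time algorithm computes, for every $K_k$-minor-free graph $G$,
an integer $x$ with
$$\chi(G)\le x<\beta\chi(G)+(2-\beta)(k/2-h').$$
\end{corollary}

Our second result matches this bound. A graph is \emph{$t$-apex} if deleting at most $t$ vertices makes it planar.
For $t$-apex excluded minors, additive error $t+3$ was obtained in~\cite{dk}; we halve the leading term.

\begin{theorem}\label{thm-alg}
Let $t\ge1$ and let $H$ be a $t$-apex graph. Every $H$-minor-free graph $G$ can be colored in polynomial time
using at most $\chi(G)+\lfloor (t+11)/2\rfloor$ colors.
\end{theorem}

Since $K_k$ is $(k-4)$-apex, the better of this algorithm and the $2$-approximation uses at most
$\beta\chi(G)+(2-\beta)(k+7)/2$ colors on $K_k$-minor-free graphs. Hence Corollary~\ref{cor-main} is tight up to the
value of $h'$, simultaneously for all $\beta\in[1,2]$. Let us remark that additive error $k/2$ for the value of
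$\chi(G)$ would also follow from Hadwiger's conjecture, but counterexamples to the conjecture have been
announced~\cite{hadw}. Our algorithm needs no bound on $\chi(G)$.

It was also asked in~\cite{dk} whether triangle-free graphs admit an additive error independent of the class.
They do not, and even the factor $2$ remains optimal.

\begin{theorem}\label{thm-tri}
For every $\varepsilon>0$ and every sufficiently large $c$, there is a proper minor-closed class in which it is
NP-hard to distinguish triangle-free graphs $G$ with $\chi(G)\le c$ from triangle-free graphs with
$\chi(G)\ge(2-\varepsilon)c$.
\end{theorem}

The constant $h$ comes from a compactness argument and we give no explicit bound on it, so for small excluded
cliques the result of~\cite{dk} is not superseded. We also do not know whether the gap between $c$ and $2c$ is hard
for small $c$. The first open case is that of $5$-coloring $3$-colorable graphs.

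Our reduction builds on the tree-like product of~\cite{dk}. We combine it with an analysis of colorings of
categorical powers of cliques, a method going back to Greenwell and Lov\'asz~\cite{gl} and developed for
approximate coloring by Brakensiek and Guruswami~\cite{bg} and Barto et al.~\cite{bbko}.
The construction is given in Section~\ref{sec-constr} and the colorings are studied in Section~\ref{sec-evasive}.
Section~\ref{sec-hard} contains the hardness proofs and Section~\ref{sec-alg} the algorithm.
We write $[n]=\{1,\ldots,n\}$.

\section{Tree-like products}\label{sec-constr}

Consider a rooted tree decomposition of a graph $G$ with bags $Y_v$. Let $Y_v\up$ be the intersection of $Y_v$
with the bag of the parent of $v$ (empty for the root), and let $Y_v\dn=Y_v\setminus Y_v\up$.
As in~\cite{dk}, the \emph{torso expansion} $G'$ arises from $G$ by making each $Y_v\up$ a clique.
Let $\TT_a$ be the class of graphs having such a decomposition with $|Y_v\up|\le a$ and $G'[Y_v\dn]$ planar
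for all $v$.

\begin{lemma}\label{lem-degree}
Every minor $F$ of a graph in $\TT_a$ has minimum degree at most $a+5$.
\end{lemma}
\begin{proof}
Fix a model of $F$ in $G'$. The \emph{top} of a branch set is the node nearest to the root whose bag meets it.
Let $v$ be a top of maximum depth, and let $F_0$ be the subgraph of $F$ induced by the branch sets with top $v$.
These sets avoid $Y_v\up$. The parts of $G'$ below the children of $v$ attach along cliques, so the intersections of
these sets with $Y_v\dn$ form a model of $F_0$ in a planar graph. Thus $F_0$ has a vertex of degree at most $5$.
Any other branch set adjacent to it meets a bag in the subtree of $v$ and has its top above $v$, and hence
meets $Y_v\up$.
\end{proof}

The following form of the product of~\cite{dk} allows us to add up gaps.

\begin{lemma}\label{lem-join}
Fix $s\ge 1$. Given $A\in\TT_a$ and $B\in\TT_b$, we can construct in polynomial time a graph
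$G\in\TT_{s+\max(a,b)}$ such that $\chi(G)\le\chi(A)+\chi(B)$, and $\chi(G)\ge s+\chi(B)$ if $\chi(A)\ge s$.
\end{lemma}
\begin{proof}
For each sequence $v_1\ldots v_i$ of vertices of $A$ with $0\le i\le s$, take a copy of $A$ if $i<s$ and a copy of
$B$ if $i=s$. The \emph{progenitors} of this copy are, for $l\in[i]$, the vertex $v_l$ of the copy indexed by
$v_1\ldots v_{l-1}$. Join every copy of $B$ completely to its progenitors.
The upper bound on $\chi(G)$ is clear. If $\chi(A)\ge s$, then in any proper coloring we can successively choose
$s$ progenitors of distinct colors, which gives the lower bound.
To decompose $G$, add the progenitors of each copy to all bags of its decomposition, and attach the root of the
copy $v_1\ldots v_i$ below a bag of the copy $v_1\ldots v_{i-1}$ that contains $v_i$.
\end{proof}

We now introduce the main construction. Let $X=[3]^{\mathbb N}$, with the product topology; its elements are
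\emph{points}. A \emph{label} is a function $X\to[c]$ that depends on finitely many coordinates.
Two labels are \emph{adjacent} if they differ at every point, and $\Gamma_c$ is the resulting graph on labels.
The labels depending only on the first $n$ coordinates induce the $3^n$-th categorical power of $K_c$.

A \emph{$(c,d)$-scheme} is an infinite graph $R$ built level by level, with a label $\ell(x)$ on each vertex $x$.
Level $i\ge 1$ is determined by an \emph{instruction} $(f_i,g_i,D_i,I_i)$, where
\begin{itemize}
\item $f_i$ and $g_i$ are labels depending only on the first $i-1$ coordinates,
\item $D_i\subseteq[d]$ is a set of colors, and
\item $I_i$ is a set of vertices of earlier levels whose labels are adjacent to both $f_i$ and $g_i$.
\end{itemize}
The level consists of three pairwise non-adjacent vertices $r_{i,1},r_{i,2},r_{i,3}$, each joined to all of $I_i$.
The label of $r_{i,j}$ has value $g_i(p)$ at the points $p$ with $p_i=j$, and value $f_i(p)$ at all other points $p$.
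A proper coloring with colors from $[d]$ \emph{defeats} level $i$ if the number of vertices of this level with
color in $D_i$ is different from one. The scheme is \emph{winning} if no such coloring defeats all levels.

A \emph{formula} consists of a set $W$ of variables and a set of clauses, each an ordered triple of distinct
variables, whose incidence graph is planar. A \emph{solution} is a set of variables containing exactly one
variable of each clause. Deciding whether a formula has a solution is NP-complete; see~\cite{mr}.
In the next proof, a point records the positions of the true variables in a sequence of clauses,
and a label prescribes a color for each such possibility.

\begin{lemma}\label{lem-red}
Let $R$ be a winning $(c,d)$-scheme. There is an integer $a$ and a polynomial-time algorithm transforming a
formula into a graph $G\in\TT_a$ such that $\chi(G)\le c$ if the formula has a solution, and $\chi(G)>d$
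otherwise. If $R$ is triangle-free, then so is $G$.
\end{lemma}
\begin{proof}
By K\H{o}nig's lemma, there is $n$ such that no proper $d$-coloring of the first $n$ levels of $R$ defeats all
of them. For each sequence $\sigma=C_1\ldots C_{i-1}$ of clauses with $i\in[n]$, let $W_\sigma$ be a copy of $W$.
For any sequence $\sigma=C_1\ldots C_m$ with $m\le n$, its \emph{progenitor of type $r_{l,j}$}, where $l\le m$,
is the copy of the $j$-th variable of $C_l$ in $W_{C_1\ldots C_{l-1}}$.
The graph $G$ is obtained by joining, for each $\sigma$ of length $i-1<n$, all vertices of $W_\sigma$ to the
progenitors of $\sigma$ whose types belong to $I_i$. It has polynomial size, and the progenitors of a sequence of
length $m$ induce a copy of the first $m$ levels of $R$. In particular, a triangle in $G$ would give an edge inside
some $I_i$, and thus a triangle in $R$.

Let the bag of $\sigma$ consist of $W_\sigma$ and the progenitors of $\sigma$. On $W_\sigma$, the torso expansion
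is a subgraph of the union of the triangles spanned by the clauses. This union is planar, being obtained from
the incidence graph by Y--$\Delta$ transformations. Hence $G\in\TT_{3n}$.

Suppose that $Z$ is a solution. For $\sigma=C_1\ldots C_{i-1}$, choose a point $p$ such that for each $l<i$, the
variable of $C_l$ belonging to $Z$ is the $p_l$-th one. In $W_\sigma$, give color $g_i(p)$ to the variables of $Z$
and color $f_i(p)$ to the others. The progenitor of $\sigma$ of type $x$ then receives color $\ell(x)(p)$, which
for $x\in I_i$ differs from both $f_i(p)$ and $g_i(p)$. So this $c$-coloring is proper.

Suppose that there is no solution and that $G$ has a proper $d$-coloring. Given $C_1,\ldots,C_{i-1}$, the variables
whose copies in $W_{C_1\ldots C_{i-1}}$ have colors in $D_i$ do not form a solution; let $C_i$ be a clause
witnessing this. The coloring of the progenitors of $C_1\ldots C_n$ defeats the first $n$ levels, a contradiction.
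\end{proof}

\section{Evasive colorings}\label{sec-evasive}

A \emph{box} is a function $B$ that assigns a non-empty subset of $[c]$ to each point and depends on finitely
many coordinates. It has \emph{width $j$} if all these subsets have size $j$, and it is \emph{thin} if they all
have size at most $2$. Inclusion and disjointness of boxes are meant pointwise, and labels are regarded as boxes
of width $1$. For labels $f$ and $g$, let $[f,g]$ be the box $p\mapsto\{f(p),g(p)\}$; every thin box is of this form.
Each label in a box of width $2$ is adjacent to exactly one other label in this box, its \emph{opposite}.
We will often ask for a box with prescribed values at finitely many points that is disjoint from finitely many
given boxes. Since boxes are locally constant, it exists provided that the prescribed values are unoccupied and
enough values are unoccupied at each point.

A proper coloring of $\Gamma_c$ is \emph{evasive} if for every thin box $Q$ and every point $p$ with $|Q(p)|=2$,
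some two labels in $Q$ that differ at $p$ have the same color. We will see that a coloring defeating a suitable
scheme yields an evasive coloring. The goal of this section is to show that such colorings need $2c$ colors.

To cover triangle-free graphs as well, we work with a more general notion. A \emph{box coloring of order $c$}
assigns to each box $B$ a subset $\psi(B)$ of a finite set of colors so that disjoint boxes get disjoint sets, and
$\psi(B)$ is the union of $\psi(Q)$ over the thin boxes $Q\subseteq B$. Only colors that belong to some $\psi(B)$
are counted. A box coloring is \emph{weakly evasive} if
\begin{itemize}
\item[(W1)] $\psi(f)\ne\emptyset$ for every label $f$, and
\item[(W2)] there is no box $Q$ of width $2$ and point $p$ such that $|\psi(Q)|=2$ and, for labels
$f\subseteq Q$, the set $\psi(f)$ depends only on $f(p)$.
\end{itemize}
A proper coloring of $\Gamma_c$ defines a box coloring, $\psi(B)$ being the set of colors of the labels in $B$.
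If the former is evasive, then the latter is weakly evasive, since opposite labels have different colors.
Listing each $B(p)$ in increasing order identifies the labels in a box $B$ of width $j$ with $\Gamma_j$, and
both kinds of evasiveness are inherited by the restriction to $B$.

A pair $(p,v)\in X\times[c]$ is a \emph{center} of a color $\alpha$ if $v\in B(p)$ for every box $B$ with
$\alpha\in\psi(B)$. The following stability statement is proved in the Appendix. Throughout, let $r=512$ and
$w=\lfloor c/r\rfloor$.

\begin{lemma}\label{lem-center}
There is an absolute constant $C$ with the following property. Let $\psi$ be a box coloring of order $c\ge r$ with
$m\le 2c$ colors, and let $\delta\ge0$. If $|\psi(A)|\ge(m-\delta)/r$ for every box $A$ of width $w$, then all but
at most $C\delta$ colors have a center.
\end{lemma}

We apply it twice, first to get an asymptotic bound and then to make the bound exact.

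\begin{lemma}\label{lem-weak}
Weakly evasive box colorings of order $c$ have at least $(2-o(1))c$ colors.
\end{lemma}
\begin{proof}
Let $m_c$ be the minimum number of colors (infinite if there is no such coloring). Restricting to two disjoint
boxes gives $m_{i+j}\ge m_i+m_j$, and thus $m_c/c$ tends to $\rho=\sup_j m_j/j$ by Fekete's lemma.
Suppose that $\rho<2$. Let $c$ be large and let $\psi$ attain $m_c$. Lemma~\ref{lem-center} applies with
$\delta=m_c-rm_w=o(c)$, so only $\tau=o(c)$ colors have no center. Choose one center for each of the other colors,
and let $P$ be the finite set of points occurring in the chosen centers.

For each color $\alpha$ without a center, fix a thin box $Q_\alpha$ with $\alpha\in\psi(Q_\alpha)$. At every point, at
least $c-2\tau$ values are \emph{free}, i.e., unoccupied by these boxes. Let the \emph{load} of $(p,v)$ be the
number of colors whose chosen center is $(p,v)$. Take a box $Q$ of width $2$ that uses only free values and that at
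each $p\in P$ consists of two free values of smallest load. Let $n_p$ be the larger of these two loads.
Every color in $\psi(Q)$ has a center, and its chosen center lies in $Q$. Hence
$|\psi(Q)|\le 2\sum_{p\in P}n_p$.

We claim that $|\psi(Q)|\ge3$. Otherwise, by (W1), $\psi(Q)=\{\alpha,\gamma\}$ and any two opposite labels in $Q$
get the sets $\{\alpha\}$ and $\{\gamma\}$. If $(p,v)$ is a center of $\alpha$, then the one getting $\{\alpha\}$ is the one
with value $v$ at $p$. This contradicts (W2).

Consequently $\sum_{p\in P} n_p\ge2$. All free values at $p$ but one have load at least $n_p$, and thus
$m_c\ge2(c-2\tau-1)=(2-o(1))c$, contrary to $\rho<2$.
\end{proof}

\begin{lemma}\label{lem-exact}
There is $c_0$ such that for $c\ge c_0$, every evasive coloring of $\Gamma_c$ uses at least $2c$ colors.
\end{lemma}
\begin{proof}
Suppose that fewer than $2c$ colors are used. By Lemma~\ref{lem-weak}, each box of width $w$ gets at least
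$2w-o(c)$ colors. By Lemma~\ref{lem-center}, for large $c$ fewer than $c/3$ colors have no center. Choose one
center for each of the other colors. At most two points occur in the chosen centers of more than $2c/3$ colors;
let $p$ and $q$ be distinct points including all of these.

Fix $b\in[c]$. For each color $\alpha$ without a center, pick a label $y_\alpha$ of color $\alpha$ with
$y_\alpha(q)\neq b$. For each point $u\notin\{p,q\}$ occurring in a chosen center, there are at least $c/3$ values $v$
such that $(u,v)$ is not a chosen center. One of them, say $v_u$, is different from all $y_\alpha(u)$.
Take a thin box $Q$ disjoint from all $y_\alpha$ such that $|Q(p)|=2$, $Q(q)=\{b\}$, and $Q(u)=\{v_u\}$ for all these
points $u$.

By evasiveness, two labels in $Q$ that differ at $p$ have the same color. They are adjacent to all $y_\alpha$, so this
color has a center. Its chosen center lies in $Q$, and it is neither at $p$ nor at any of the points $u$.
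Hence it is $(q,b)$.

Thus $(q,b)$ is a chosen center for every $b\in[c]$, and by symmetry so is $(p,b)$.
This gives $2c$ distinct colors, a contradiction.
\end{proof}

For small $c$, we use a result of Brakensiek and Guruswami~\cite[Lemma~3.4]{bg}, see also~\cite{bbko}:
for every proper $4$-coloring of a finite categorical power of $K_3$, there is a coordinate that is constant on
each of some three (possibly empty) color classes. By compactness of $X$, for every proper $4$-coloring of $\Gamma_3$
there is a point $p$ and three colors that are \emph{constant at $p$}, meaning that labels of the same color
agree at $p$.

\begin{lemma}\label{lem-small}
For $c\ge3$, every evasive coloring of $\Gamma_c$ uses at least $\max(5,2c-2)$ colors.
\end{lemma}
\begin{proof}
Consider an evasive coloring of $\Gamma_3$ with colors from $[5]$. We claim that some box of width $2$ gets four colors.
If not, then no neighborhood contains four colors, and we can recolor each label of color $5$ to get a proper
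$4$-coloring. Hence three of the original colors are constant at some point $p$.
Each of the other two is either constant at $p$ or takes at least two of the three values there. So we can pick one label
of each non-constant color in such a way that these (at most two) labels agree at $p$. There is a thin box $Q$ disjoint
from them with $|Q(p)|=2$. All colors on $Q$ are constant at $p$, contrary to evasiveness.

Therefore, in an evasive coloring of $\Gamma_c$, every box of width $3$ contains a box of some width $j\in\{2,3\}$
with at least $2j$ colors. Remove such boxes one by one until the remaining width is $i\le2$. The remainder has at
least $i$ colors, so the total is at least $2c-i$. If $c=3$, then $i\le 1$.
\end{proof}

\section{Non-approximability}\label{sec-hard}

It remains to turn the bounds of the previous section into winning schemes.

\begin{lemma}\label{lem-scheme}
If $\Gamma_c$ has no evasive coloring with at most $d$ colors, then there is a winning $(c,d)$-scheme.
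\end{lemma}
\begin{proof}
There are countably many triples $(f,g,D)$, so we can choose a scheme $R$ in which each of them occurs as
$(f_i,g_i,D_i)$ for some $i$. We always let $I_i$ consist of all earlier vertices whose labels are adjacent to both
$f_i$ and $g_i$. Every label occurs in $R$, as we may have $f=g$.
Moreover, vertices with adjacent labels are adjacent. Indeed, two labels on the same level agree at some point; and
an earlier label does not depend on the $i$-th coordinate, so if it is adjacent to $\ell(r_{i,j})$, then it is adjacent to both
$f_i$ and $g_i$.

Suppose that a proper $d$-coloring of $R$ defeats all levels. Give each label the color of an earliest vertex
carrying it. This is a proper coloring of $\Gamma_c$, and it is not evasive. So there are labels $f,g$ and a point
$p$ with $f(p)\neq g(p)$ such that the color of a label in $[f,g]$ determines its value at $p$. Let $D$ be the set of
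colors of the labels in $[f,g]$ with value $g(p)$ at $p$, and let $i$ be a level using $(f,g,D)$.
The three labels of this level lie in $[f,g]$, are distinct, and depend on the $i$-th coordinate. Thus they have not occurred
earlier, and they have the same colors as their vertices. Exactly one of them has value $g(p)$ at $p$, so exactly one has
its color in $D$. Hence level $i$ is not defeated, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $c_0$ be as in Lemma~\ref{lem-exact}. By Lemmas~\ref{lem-red}, \ref{lem-exact}, and~\ref{lem-scheme}, there is
an integer $a$ such that for each $c'$ with $c_0\le c'<2c_0$, we can transform a formula in polynomial time into a
graph $A_{c'}\in\TT_a$ satisfying $\chi(A_{c'})\le c'$ if the formula has a solution and $\chi(A_{c'})\ge2c'$ otherwise.

Any $c\ge c_0$ is a sum $c_1+\dots+c_n$ of integers from this range. Start with $A_{c_n}$ and, for
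$i=n-1,\ldots,1$, apply Lemma~\ref{lem-join} with $A=A_{c_i}$, $s=2c_i$, and $B$ equal to the current graph.
The result is a graph $G\in\TT_{2c+a}$ with $\chi(G)\le c$ if the formula has a solution and $\chi(G)\ge2c$ otherwise.
By Lemma~\ref{lem-degree}, $G$ is $F$-minor-free provided that $h\ge a+6$. We also take $h\ge c_0$.

For the finitely many $c$ with $3\le c<c_0$, we use Lemmas~\ref{lem-red}, \ref{lem-small}, and~\ref{lem-scheme}
directly, and increase $h$ so that the resulting graphs are $F$-minor-free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Let $h'=3h+1$ and $c=\lfloor(k-1-h)/2\rfloor$. Then $c\ge h$, $c\ge k/2-h'$, and $K_k$ has minimum degree at least $2c+h$.
If $\chi(G)\le c$, the algorithm returns $x<\beta c+(2-\beta)c=2c$. If $\chi(G)\ge2c$, it returns $x\ge2c$.
Thus it solves the problem from Theorem~\ref{thm-main}.
\end{proof}

To avoid triangles, we join new vertices only to independent sets and repeat every step many times, in the spirit of
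Zykov's construction~\cite{zykov}.

\begin{proof}[Proof of Theorem~\ref{thm-tri}]
Let $d=\lceil(2-\varepsilon)c\rceil-1$. Call an instruction $(f,g,D,I)$ \emph{legal} if $I$ is independent and
$|I|\le d+1$. Choose a $(c,d)$-scheme $R$ that uses only legal instructions and executes each of them infinitely often.
This is possible, since there are countably many of them and an available instruction stays available.
The graph $R$ is triangle-free. By Lemmas~\ref{lem-degree} and~\ref{lem-red}, it suffices to show that $R$ is winning.
So suppose that a proper $d$-coloring $\varphi$ defeats all levels. We construct a weakly evasive box coloring with
at most $d$ colors, which contradicts Lemma~\ref{lem-weak} for large $c$.

Note that any finitely many infinite sets of vertices of $R$ are all met by a single independent set. Indeed, take $N$ vertices
from each set. Every vertex has at most $d+1$ earlier neighbors, so they span $O(N)$ edges. Hence one random vertex from
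each set gives an independent set with probability $1-O(1/N)$.

A thin box $Q$ \emph{supplies} a color if infinitely many vertices of this color have their labels in $Q$.
Let $K(Q)$ be the set of colors supplied by thin boxes disjoint from $Q$, and let $\psi(Q)$ be the set of
colors supplied by $Q$ that are not in $K(Q)$. On thin boxes, $\psi$ is monotone and assigns disjoint sets to disjoint boxes.
So it extends by unions to a box coloring.

A \emph{guard} for $Q$ is an independent set containing, for each color in $K(Q)$, one vertex of this color whose
label is disjoint from $Q$. Guards exist by the observation above. If $(f,g,D,I)$ is a legal instruction,
$[f,g]\subseteq Q$, and $I$ contains a guard for $Q$, then
\begin{itemize}
\item[$(*)$] all but finitely many of the vertices created by this instruction have colors that are supplied by $[f,g]$ and
belong to $\psi(Q)$.
\end{itemize}
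Taking $Q=f=g$ gives (W1).

Suppose that $Q$ and $p$ violate (W2). Write $Q=[f,g]$, $\psi(g)=\{\alpha\}$, and $\psi(f)=\{\gamma\}$, so that
$\psi(Q)=\{\alpha,\gamma\}$. Consider the levels created by $(f,g,\{\alpha\},I)$, where $I$ is a guard for $Q$. On each of them,
exactly one vertex $x$ has $\psi(\ell(x))=\{\alpha\}$. These levels are defeated, so by $(*)$ there are infinitely many vertices $x$ with
$\ell(x)\subseteq Q$ and $\varphi(x)\in\psi(Q)\setminus\psi(\ell(x))$.
Choose an independent set $I'$ consisting of one such $x$ and a guard for $Q$. Let $e$ be the label opposite to $\ell(x)$ in $Q$.
By $(*)$ applied to $(e,e,\emptyset,I')$, the label $e$ supplies a color of $\psi(Q)$ different from $\varphi(x)$.
This is the unique color in $\psi(\ell(x))$. But $e$ is disjoint from $\ell(x)$, so this color belongs to $K(\ell(x))$,
a contradiction.
\end{proof}

\section{Approximation algorithm}\label{sec-alg}

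As in~\cite{dhk}, we split the graph into two sides of bounded tree-width and color each of them optimally.
The new point is that the sides may exchange roles along the tree decomposition. In each bag, one of them then needs only about
$t/2$ colors.

A \emph{vortex} of depth $a$ with boundary $x_1,\ldots,x_s$ is a graph with a path decomposition into $s$ bags of
size at most $a+1$, the $i$-th of which contains $x_i$. We use the following part of the structure theorem of
Dvo\v{r}\'ak and Thomas~\cite{dt}, in the form given in~\cite[Section~3]{dk}.

\begin{theorem}\label{thm-struct}
For every $t\ge1$ and every $t$-apex graph $H$, there is an integer $a$ as follows. Given an $H$-minor-free graph $G$,
one can find in polynomial time a rooted tree decomposition with bags $Y_v$ and torso expansion $G'$, and sets
$A'_v\subseteq A_v\subseteq Y_v$ with $Y_v\up\subseteq A_v$, $|A_v|\le a$, and $|A'_v|\le t-1$, together with the following
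structure for each node $v$.
\begin{itemize}
\item[(a)] $G'[Y_v\setminus A_v]$ is the union of a (possibly null) graph $G_v$, $2$-cell embedded in a surface of Euler
genus at most $a$, and of at most $a$ disjoint vortices of depth $a$. Each vortex meets $G_v$ exactly in its boundary, which appears
in order along a face; different vortices use different faces.
\item[(b)] If $u$ is a child of $v$ and $Y_u$ contains a vertex of $G_v$ lying in no vortex, then
$Y_u\up\subseteq V(G_v)\cup A'_v$.
\end{itemize}
\end{theorem}

Below, ``bounded'' means bounded in terms of $H$. The next lemma is a variant of the layering used in~\cite{devos,dhk}.

\begin{lemma}\label{lem-layer}
For each node $v$, we can find in polynomial time a set $S_v\subseteq V(G_v)$ such that $G'[S_v]$ is planar, both
$G'[S_v]$ and $G'[Y_v\setminus S_v]$ have bounded tree-width, and $|Y_u\up|\le t+3$ for every child $u$ of $v$ whose bag
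meets $S_v$.
\end{lemma}
\begin{proof}
We may assume that $G_v$ is not null. Obtain $G^+$ from $G_v$ by joining consecutive boundary vertices of each vortex, and
adding a vertex $z$ adjacent to all boundary vertices and to one arbitrary vertex. Its Euler genus $g$ is bounded.
Let $V_i$ be the set of vertices at distance $i$ from $z$ in $G^+$. Any bounded number of consecutive layers $V_i$ induce a graph of
bounded tree-width: contracting the earlier layers gives a graph of bounded genus and radius, and such graphs have bounded
tree-width~\cite{epp}.

Let $S_v$ be the union of the layers $V_i$ such that $i\ge4$ is even and $G^+[V_{i-1}\cup V_i\cup V_{i+1}]$ is planar.
These three layers avoid the vortices, so $G'$ and $G^+$ induce the same graph on them. Hence $G'[S_v]$ is planar and has bounded tree-width.
If the bag of a child $u$ meets such a layer $V_i$, then by (b) the set $Y_u\up\setminus A'_v$ is a clique in
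$V_{i-1}\cup V_i\cup V_{i+1}$. Thus $|Y_u\up|\le4+(t-1)$.

Since $G^+$ has no $g+1$ disjoint non-planar subgraphs, at most $2g$ even indices $i\ge4$ are left out.
So each component of $G^+-z-S_v$ lies in boundedly many consecutive layers, and this graph has bounded tree-width.
In its tree decomposition, replace every boundary vertex by the corresponding bag of its vortex, and add $A_v$ to all bags.
As each boundary is a path in $G^+-z-S_v$, the result is a tree decomposition of $G'[Y_v\setminus S_v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-alg}]
Let $\mu=\lfloor(t+3)/2\rfloor$. We split $V(G)$ into two sides, proceeding from the root. When we reach $v$, the vertices of
$Y_v\up$ are already placed. Let the \emph{main side} of $v$ be a side containing at least half of them.
Put $S_v$ to the other side, and the rest of $Y_v\dn$ to the main side.

We claim that at most $\mu$ vertices of $Y_v\up$ lie outside the main side of $v$. This is trivial for the root.
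Let $u$ be a child of $v$. If $Y_u\up$ meets $S_v$, then $|Y_u\up|\le t+3$, and the claim holds for $u$. Otherwise, all vertices of
$Y_u\up$ outside the main side of $v$ belong to $Y_v\up$. By induction there are at most $\mu$ of them, and the claim again holds for $u$.

Each side meets $Y_v$ in a subset of $Y_v\setminus S_v$ or of $S_v\cup A_v$. Hence it induces in $G'$ a clique-sum of graphs of bounded
tree-width. We can therefore color both sides of $G$ optimally in polynomial time, using disjoint palettes of a common size
$x\le\chi(G)$. Let $\varphi$ be the resulting proper coloring of $G$.

We now construct, again from the root, a coloring $\varphi'$ with $x+\mu+4$ colors such that
\begin{itemize}
\item[$(\star)$] an edge of $G'$ is monochromatic in $\varphi'$ if and only if it is monochromatic in $\varphi$.
\end{itemize}
When we reach $v$, the set $Y_v\up$ is a clique of $G'$ that is already colored. By $(\star)$, on this set we have
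$\varphi'=\iota\circ\varphi$ for an injection $\iota$. Let $Z$ be the union of $\varphi(Y_v\up)$ and the palette of the main side of $v$.
By the claim, $|Z|\le x+\mu$. So $\iota$ extends to an injection on $Z$ whose image misses at least four colors.
Set $\varphi'(y)=\iota(\varphi(y))$ for all $y\in Y_v\dn$ with $\varphi(y)\in Z$.
The remaining vertices lie in $S_v$, and so they induce a planar subgraph of $G'$. Contract its $\varphi$-monochromatic edges, and
color the resulting planar graph properly with four colors outside the image of $\iota$~\cite{rsst}.
Then $(\star)$ holds for all edges of $G'[Y_v]$.

In the end, $\varphi'$ is a proper coloring of $G$ by $(\star)$, and it uses at most
$\chi(G)+\mu+4=\chi(G)+\lfloor(t+11)/2\rfloor$ colors.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bbko} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al, \emph{Algebraic approach to promise constraint satisfaction}, J. ACM 68 (2021); arXiv:1811.00970.
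\bibitem{bg} J.~Brakensiek and V.~Guruswami, \emph{New hardness results for graph and hypergraph colorings}, CCC 2016; ECCC TR16-029.
\bibitem{dhk} E.~D. Demaine, M.~Hajiaghayi, and K.~Kawarabayashi, \emph{Algorithmic graph minor theory: decomposition, approximation, and coloring}, FOCS 2005.
\bibitem{devos} M.~DeVos, G.~Ding, B.~Oporowski, D.~P. Sanders, B.~Reed, P.~Seymour, and D.~Vertigan, \emph{Excluding any graph as a minor allows a low tree-width 2-coloring}, J. Combin. Theory Ser. B 91 (2004).
\bibitem{dk} Z.~Dvo\v{r}\'ak and K.~Kawarabayashi, \emph{Additive non-approximability of chromatic number in proper minor-closed classes}, ICALP 2018; arXiv:1707.03888.
\bibitem{dt} Z.~Dvo\v{r}\'ak and R.~Thomas, \emph{List-coloring apex-minor-free graphs}, arXiv:1401.1399.
\bibitem{epp} D.~Eppstein, \emph{Diameter and treewidth in minor-closed graph families}, Algorithmica 27 (2000).
\bibitem{gl} D.~Greenwell and L.~Lov\'asz, \emph{Applications of product colouring}, Acta Math. Acad. Sci. Hungar. 25 (1974).
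\bibitem{kdh} K.~Kawarabayashi, E.~D. Demaine, and M.~Hajiaghayi, \emph{Additive approximation algorithms for list-coloring minor-closed class of graphs}, SODA 2009.
\bibitem{mr} C.~Moore and J.~M. Robson, \emph{Hard tiling problems with simple tiles}, Discrete Comput. Geom. 26 (2001); arXiv:math/0003039.
\bibitem{hadw} OpenAI, \emph{A counterexample to Hadwiger's conjecture}, preprint, 2026.
\bibitem{rsst} N.~Robertson, D.~P. Sanders, P.~Seymour, and R.~Thomas, \emph{Efficiently four-coloring planar graphs}, STOC 1996.
\bibitem{zykov} A.~A. Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik 24 (1949).
\end{thebibliography}

\section*{Appendix}

Here we prove Lemma~\ref{lem-center}. All constants in the $O$-notation are absolute. Since $m\le2c$, we may assume that
$\delta/c$ is smaller than any fixed positive constant. For sets of colors, $Z\approx Z'$ means that their symmetric
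difference has size $O(\delta)$; we only ever chain a bounded number of such relations.

A \emph{cell} is a box of width $w$, and a \emph{frame} is a sequence of $r$ pairwise disjoint cells.
By the assumption of the lemma, all but at most $\delta$ colors appear on any given frame.
Any one cell, or any two disjoint cells, can be extended to a frame, and any two cells are disjoint from a common third cell.

\begin{lemma}\label{lem-locate}
For every clopen set $U\subseteq X$ there is a set $\lambda(U)$ of colors such that for all cells $A$ and $A'$,
\begin{itemize}
\item[(i)] if $A$ and $A'$ agree on $U$, then $\psi(A)\cap\lambda(U)\approx\psi(A')\cap\lambda(U)$, and
\item[(ii)] if $A$ and $A'$ agree outside $U$, then $\psi(A)\setminus\lambda(U)\approx\psi(A')\setminus\lambda(U)$.
\end{itemize}
Moreover, if $\psi(A)\approx\psi(A')$ for all cells $A,A'$ that agree outside $U$, then $|\lambda(U)|=O(\delta)$.
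\end{lemma}
\begin{proof}
Write $A|B$ for the cell equal to $A$ on $U$ and to $B$ outside $U$. For frames $(A_i)$ and $(B_j)$, consider the $r\times r$ grid with
$A_i|B_j$ in row $i$ and column $j$. Cells in different rows and different columns are disjoint, so each color is confined to one
row or one column. The grid is partitioned into $r$ cyclic diagonals, each of which is a frame. A color appearing on all of them
fills its row or column. Hence all but $r\delta$ colors are \emph{row colors}, appearing exactly on the cells of one row, or
\emph{column colors}, defined analogously.

Replace $(B_j)$ by a frame sharing a cell with it. The old and the new grid share a column. A row color appears on exactly one cell of
this column, and a column color on none or all of them. So the set of row colors changes by $O(\delta)$ elements. The same holds when we
replace $(A_i)$ in this way. Any two frames are linked by three such replacements, via a cell disjoint from their first members.
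Thus the sets of row colors of all grids are $\approx$ to that of one fixed grid, which we take as $\lambda(U)$.

For (i), let $B$ be a cell disjoint from $A$ and $A'$. The cells $A=A|A$ and $A|B$ lie in one row of some grid, and so do
$A'=A|A'$ and $A|B$. Cells in one row have the same row colors, and (i) follows. The proof of (ii) is symmetric.
Finally, the cells in one column agree outside $U$, and every row color appears on exactly one of them.
This gives the last claim.
\end{proof}

Call a clopen set $U$ \emph{light} if $|\lambda(U)|\le c/4$.

\begin{lemma}\label{lem-light}
If $U$ is light, then $\psi(A)\approx\psi(A')$ for all cells $A,A'$ that agree outside $U$. Furthermore, there is a set $P$ of at most
$8$ points such that every clopen set disjoint from $P$ is light.
\end{lemma}
\begin{proof}
Let $U$ be light. Choose for each color of $\lambda(U)$ a thin box on which it appears. These boxes occupy at most $c/2$ values at each point, so
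some cell $A$ is disjoint from all of them, and $\psi(A)\cap\lambda(U)=\emptyset$. Let $(B_j)$ be a frame. By Lemma~\ref{lem-locate}(i) and (ii),
$\psi(A|B_j)\approx\psi(B_j)\setminus\lambda(U)$. The sets on the left have size at least $(m-\delta)/r$, and those on the right are pairwise disjoint.
Hence $m-|\lambda(U)|\ge m-O(\delta)$. So $|\lambda(U)|=O(\delta)$, and the first claim follows from (ii).

Suppose that a clopen set $U'$ is contained in the union of two light sets. Changing a cell first on one of them and then on the other, we see that
$\psi(A)\approx\psi(A')$ for cells that agree outside $U'$. By Lemma~\ref{lem-locate}, $|\lambda(U')|=O(\delta)$, and so $U'$ is light.
By induction, every clopen set covered by finitely many light sets is light.

Next, let $U$ and $V$ be disjoint clopen sets and let $\Lambda=\lambda(U)\cap\lambda(V)$. For any cells $A$ and $B$, some cell agrees with $A$ on $U$ and with
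$B$ on $V$. Hence $\psi(A)\cap\Lambda\approx\psi(B)\cap\Lambda$ by (i). For the cells of a frame, these sets are pairwise disjoint and cover all but
$\delta$ colors of $\Lambda$. Thus $|\Lambda|=O(\delta)$.

Let $P$ be the set of points contained in no light set. Nine such points would have disjoint clopen neighborhoods, none of them light, giving
$m\ge9c/4-O(\delta)>2c$. Thus $|P|\le8$. By compactness, a clopen set disjoint from $P$ is covered by finitely many light sets, and so it is light.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-center}]
Let $T$ be a set of at most $c/4$ colors without a center. It suffices to prove that $|T|=O(\delta)$, since this bound is smaller than
$\lfloor c/4\rfloor$. Let $P$ be as in Lemma~\ref{lem-light}. The \emph{trace} of a box $B$ is the set $\{(p,v):p\in P,\ v\in B(p)\}$;
for a thin box, it has at most $16$ elements.

For each $\alpha\in T$, choose a thin box $Q_\alpha$ on which $\alpha$ appears. For each element $e$ of its trace, choose a thin box
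$Q_{\alpha,e}$ on which $\alpha$ appears and whose trace does not contain $e$. It exists because $e$ is not a center of $\alpha$.
We call all these boxes the \emph{witnesses} of $\alpha$.

Choose a frame $(A_i)$ whose values at the points of $P$ are independent and uniformly random. Two given distinct elements of $P\times[c]$ lie in
the trace of a common cell $A_i$ with probability at most $1/r$. If the trace of $A_i$ meets the traces of all witnesses of $\alpha$, then it contains an
element $e$ of the trace of $Q_\alpha$ and a different element from the trace of $Q_{\alpha,e}$. There are at most $256$ such pairs, so the probability that this happens
for some $i$ is at most $256/r=1/2$. Hence we can fix a frame and a set $T'\subseteq T$ with $|T'|\ge|T|/2$ such that for each $i$ and each $\alpha\in T'$, some witness
$Q^i_\alpha$ of $\alpha$ is disjoint from $A_i$ at all points of $P$.

Fix $i$. On some clopen neighborhood $V$ of $P$, the cell $A_i$ is disjoint from $Q^i_\alpha$ for all $\alpha\in T'$. These witnesses occupy at most $c/2$ values at each point.
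So we can change $A_i$ outside $V$ to a cell $A'_i$ that is disjoint from them everywhere, and then $\psi(A'_i)\cap T'=\emptyset$.
Since $X\setminus V$ is light, $\psi(A_i)\approx\psi(A'_i)$, and thus $|\psi(A_i)\cap T'|=O(\delta)$.
All but $\delta$ colors appear on the frame, and therefore $|T|\le2|T'|=O(\delta)$.
\end{proof}

\end{document}
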